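\documentclass{ws-procs9x6}

\newcommand{\refeq}[1]{(\ref{#1})}
\newcommand{\vv}[1]{\mathbf{#1}}

\begin{document}

\title{Existence and Instability of Lorentz-Violating Monopoles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An antisymmetric tensor field that spontaneously breaks Lorentz symmetry can have a vacuum manifold with the topology needed for monopoles. Which potentials actually produce one has been an open question. We answer it, in spherical symmetry, for every potential that is convex in the two Lorentz invariants, including the general quartic potential. In flat spacetime a monopole exists if and only if the potential decreases with $B_{ab}B^{ab}$ at $B_{ab}=0$, and it is unique up to sign. The same criterion holds with gravity for all sub-Planckian fields. We also show that every flat-space monopole of the quartic family is linearly unstable, with explicit growth rates that increase without bound with the multipole order.
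\end{abstract}

\bodymatter

Explicit Lorentz violation generically conflicts with Riemannian geometry,\cite{AK} so gravitational models usually break the symmetry with a tensor field whose potential drives it away from zero. For an antisymmetric tensor $B_{ab}$, the minimal model is\cite{ABK}
\begin{equation}
S=\int d^4x\sqrt{-g}\left[\frac{R}{16\pi G}-\frac1{12}F_{abc}F^{abc}-V(X,Y)\right],
\label{action}
\end{equation}
where $F_{abc}=3\partial_{[a}B_{bc]}$, $X=B_{ab}B^{ab}$ and $Y=\epsilon^{abcd}B_{ab}B_{cd}$. The tensors that minimize $V$ form the \emph{vacuum manifold}. A non-contractible $S^0$, $S^1$ or $S^2$ in this manifold is the prerequisite for a domain wall, a cosmic string or a monopole, respectively.\cite{VS} Whether the field equations have such a solution is a separate question.

Seifert found a monopole for $V=\alpha(X-b^2)^2$, and showed that the spherical ansatz gives none if the sign of $b^2$ is reversed.\cite{S10} Li, Xi and Zhang studied its gravitating version by series expansion and numerical integration.\cite{LXZ} Seifert later reported Ling's survey of the general quartic potential\cite{S14}
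\begin{equation}
V=\alpha X^2+\beta XY+\gamma Y^2+\delta X+\lambda Y+\mbox{const},
\label{quartic}
\end{equation}
whose vacuum manifold is in most cases the tangent bundle $TS^2$. That report left open which coefficients admit monopoles, and what their properties are. Subsequent work has found that the Hamiltonian is singular on the vacuum manifold,\cite{S19} that it is unbounded below for Lagrange-multiplier potentials,\cite{Potting} and that instabilities occur on a Schwarzschild background.\cite{Lyu} To our knowledge, there has been no existence criterion for \refeq{quartic}, no existence proof with gravity, and no stability analysis of the monopole itself. We give all three here.

In an orthonormal frame, set $P^i=B^{0i}$, $Q^i=\frac12\epsilon^{ijk}B_{jk}$, and
\begin{equation}
z=x+iy=(\vv Q+i\vv P)\cdot(\vv Q+i\vv P).
\end{equation}
Then $X=2x$ and, for a suitable orientation, $Y=4y$. We assume that $V$ is a smooth convex function of $(x,y)$, that its minimum value is zero, and that $V(0)>0$. After a constant is added, this covers every potential \refeq{quartic} that has a minimum and is not minimized by $B_{ab}=0$. Define
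\begin{equation}
\delta=\frac{\partial V}{\partial X}(0),\qquad
q_0=\inf_{V(z)=0}|{\rm Re}\sqrt z\,|,\qquad
\varepsilon=16\pi Gq_0^2 .
\end{equation}
The case $G=0$ means fixed Minkowski spacetime.

By a \emph{monopole} we mean a solution of the form
\begin{equation}
ds^2=-M^2dt^2+\frac{dr^2}{A}+r^2d\Omega^2,\qquad \vv Q+i\vv P=(q+ip)\,\hat{\vv r},
\end{equation}
with $M,A>0$ and $w=q+ip$ functions of $r\in[0,\infty)$. It must be smooth everywhere, including the center, and $w$ must tend to a limit $w_\infty$ with $V(w_\infty^2)=0$. We call it \emph{sub-Planckian} if $\sup 16\pi Gq^2<1$, which is automatic for $G=0$. Our results are as follows.

\begin{itemize}
\item[(i)] The vacuum manifold is homeomorphic to $\mathcal C\times TS^2$, where $\mathcal C$ is the convex set $\{z:V(z)=0\}$.

\item[(ii)] A sub-Planckian monopole exists if and only if $\delta<0$ and $\varepsilon<1$. In that case there is one with $0<q<q_0$ for $r>0$, with $q\to q_0$, and with $g_{rr}\to1+\varepsilon$. If $\delta<0$ and $\varepsilon>1$, no monopole has both $|q|<q_0$ and bounded $g_{rr}$.

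\item[(iii)] For $G=0$ the monopole is unique up to $B_{ab}\to-B_{ab}$, and $|q|$ is strictly increasing.

\item[(iv)] Let $G=0$, and let $V$ be quartic or have a positive-definite Hessian at its minimum. Then the monopole is linearly unstable. Far from the core, perturbations of multipole order $\ell\ge1$ grow at the rate $\sigma_\ell$, where
\begin{equation}
\sigma_\ell^2=\mu^2\left[\tfrac12\ell(\ell+1)(1+\xi_0^2)-1\right].
\label{rate}
\end{equation}
Here $\xi_0=\lim_{r\to\infty}p/q$, and $\mu>0$ is a mass defined below. Thus every $\ell\ge2$ is unstable, and so is $\ell=1$ when $Y\ne0$ at infinity.
\end{itemize}

Reversing the signs of $\delta$ and $\lambda$ in \refeq{quartic} leaves the topology unchanged, so half of the topologically allowed quartic potentials have no monopole. The sign of $X$ in the vacuum does not decide the matter either. Take $V=(X-X_0)^2+(X-X_0)(Y-Y_0)+(Y-Y_0)^2$, for which $\delta=-2X_0-Y_0$. In flat spacetime there is a monopole for $(X_0,Y_0)=(-1,3)$, but none for $(1,-3)$.

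Result (i) extends Ling's classification and has a short proof. Since $\mathcal C$ is convex and omits zero, it carries a continuous branch of $\sqrt z$. The map $(z,\vv n)\mapsto\sqrt z\,\vv n$ is then a homeomorphism from $\mathcal C\times\{\vv n\in\mathbb C^3:\vv n\cdot\vv n=1\}$ onto the vacuum manifold. Writing $\vv n=(1+|\vv k|^2)^{1/2}\hat{\vv a}+i\vv k$ with $\hat{\vv a}\cdot\vv k=0$ identifies the second factor with $TS^2$. So there are no topological walls or strings, and the boundary value $w_\infty\hat{\vv r}$ of any monopole generates $\pi_2=\mathbb Z$.

For the remaining results we need the field equations. Regard $V$ also as a function of $(q,p)$ through $z=w^2$. Subscripts denote partial derivatives, and primes denote $d/dr$. Set
\begin{equation}
\kappa=8\pi G,\qquad \eta=rq'+2q,\qquad D=\frac{\sqrt A\,\eta}{r},\qquad \Pi=\tfrac12D^2-V .
\end{equation}
Then $F_{abc}F^{abc}=6D^2$, and varying \refeq{action} gives
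\begin{align}
V_p&=0, & (MD)'&=MV_q/\sqrt A, \label{matter}\\
[r(1-A)]'&=\kappa r^2\left(\tfrac12D^2+V\right), &
\frac{M'}{M}&=\frac{1-A+\kappa r^2\Pi}{2rA}. \label{einstein}
\end{align}
The angular Einstein equation follows from the Bianchi identity. At the center $w=0$ and $A=1$. Since $V_q=2(qV_x+pV_y)$ and $V_p=2(qV_y-pV_x)$, the constraint $V_p=0$ implies
\begin{equation}
qV_y=pV_x,\qquad qV_q=2(q^2+p^2)V_x .
\label{constraint}
\end{equation}
In particular, if $q\ne0$ and $V_x=0$, then $\nabla V=0$, and by convexity the field is at a vacuum. Equations \refeq{matter} and \refeq{einstein} also give
\begin{align}
\Pi'&=-D^2M'/M+2qV_q/r, \label{pressure}\\
Ar\eta'&=\Theta\eta+r^2V_q,\qquad \Theta\equiv2A-1+\kappa r^2V. \label{eta}
\end{align}

Gravity is controlled by a scaling identity of the Derrick--Pohozaev type (for the general method in gravitating systems, see Heusler and Straumann\cite{HS}). Put $\Sigma=M/\sqrt A$, so that $\Sigma'/\Sigma=\kappa rD^2/(2A)$. Direct differentiation yields
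\begin{align*}
[\Sigma r(1-A)]'&=\kappa\Sigma r^2\left[V+D^2/(2A)\right],\\
[\Sigma r^3\Pi]'&=\Sigma r^2\left[2D^2-D^2/(2A)-3V+2qV_q\right],\\
[r^2qMD]'&=\Sigma r^2\left[D^2+qV_q\right].
\end{align*}
Hence $\Sigma r(1-A)+\kappa\Sigma r^3\Pi-2\kappa r^2qMD$ has derivative $-2\kappa\Sigma r^2V\le0$. It vanishes at the center, so
\begin{equation}
1-A\le\kappa\left(2q\sqrt A\,rD-r^2\Pi\right)\le2\kappa Aq^2+\kappa r^2V,
\label{virial}
\end{equation}
where the last step maximizes over $rD$. Therefore $\Theta\ge A(1-2\kappa q^2)$. Wherever $2\kappa q^2\le c<1$, Eq.~\refeq{eta} now has two consequences.

\begin{itemize}
\item[(a)] At a point with $q>0$, $V_q\ge0$ and $q'=0$, we have $r^2q''=r\eta'>0$.
\item[(b)] If $\eta(r_1)>0$ and $V_q\ge0$ for all $r\ge r_1$, then $\eta\ge\eta(r_1)(r/r_1)^{1-c}$. Since $(r^2q)'=r\eta$, the function $q$ is then unbounded.
\end{itemize}

We also need the local solution at the center. If $\delta\ne0$, then $V_{pp}(0)=-4\delta\ne0$, and near $w=0$ the constraint determines $p$ as a smooth odd function of $q$. Fix $a=q'(0)$. Integrating \refeq{matter} and \refeq{einstein} from zero gives a fixed-point problem for $(q/r,(1-A)/r^2,D)$, which is a contraction in a weighted supremum norm on a short interval. There is thus a unique local solution, up to the scale of $M$, and it depends continuously on $a$ and on the potential.

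This solution is smooth at the center. Indeed, with $\nu=r^2$, the vector $f=(q/r,(1-A)/r^2,(D-3a)/r^2)$ obeys an equation
\[
\nu\,df/d\nu+Nf=f_0+\nu\,\mathcal G(\nu,f),
\]
with $f_0$ constant, $\mathcal G$ smooth, and $N$ a constant matrix with eigenvalues $\frac32,\frac32,1$. When all eigenvalues of $N$ are positive, such an equation has exactly one bounded solution near $\nu=0$, and that solution is smooth in $\nu$.\cite{RS} For $a=0$ we get $w\equiv0$, which is not a monopole. By the symmetry $w\to-w$ we may therefore take $a>0$.

We can now prove that the conditions in (ii) are necessary. A sub-Planckian monopole has $|{\rm Re}\,w_\infty|\ge q_0$, so $\varepsilon<1$. Suppose $\delta>0$, and let $(0,r_1)$ be the maximal interval on which $q'>0$ and $V_x>0$. There $V_q>0$ by \refeq{constraint}, so $V$ increases from $V(0)>0$. Since $V\to0$ at infinity, $r_1$ is finite. The field is not at a vacuum at $r_1$, so $V_x$ is still positive there, and it is $q'$ that vanishes. This requires $q''(r_1)\le0$, contradicting (a).

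Suppose instead that $\delta=0$. Then $V_y(0)\ne0$, since zero is not a minimum. For small $w$, the constraint gives $q=pV_x/V_y=O(|p|^3)$. Convexity implies $xV_x+y[V_y-V_y(0)]\ge0$, which on substituting $y=2p^2V_x/V_y$ becomes
\[
V_x\left[x+2p^2\left(1-V_y(0)/V_y\right)\right]\ge0 .
\]
The bracket is $-p^2[1+o(1)]$, so $V_x\le0$ for small $w$. Because $w(0)=0$ and $w\not\equiv0$, there is an interval $(r_1,r_2)$ on which $w$ is small and $p\ne0$, with $p(r_1)=0$. After a sign change if needed, $V_q=2p(V_x^2+V_y^2)/V_y$ is positive on it. Smoothness of $p$ gives $q=O(|r-r_1|^3)$, so $q$ and $D$ vanish at $r_1$. Equation \refeq{matter} then makes $D$, and hence $q$, positive on the interval. By \refeq{constraint}, $V_x>0$ there, which is a contradiction.

From now on $\delta<0$. The main obstacle to existence is that the curve $V_p=0$ can have several branches and folds. Convexity shows that one branch runs from the origin to a vacuum without folding. The key observation is that $q^2=\frac12(x+|z|)$ is a convex function of $z$. Its sublevel sets
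\begin{equation}
K_c=\{z:q^2\le c\}=\{z:x\le c-y^2/(4c)\},\qquad c>0,
\end{equation}
are strictly convex, with outward normal along $(q,p)$ at the boundary point $(q+ip)^2$. The set $K_0$ is the non-positive real axis. The bound $V\ge V(0)+2\delta x+V_y(0)y$ shows that $V\to\infty$ at infinity in each $K_c$, and that the origin is the unique minimizer of $V$ on $K_0$. It follows that the infimum $q_0$ is attained and positive.

For $0<q\le q_0$, consider the minimizers of $V$ on $K_{q^2}$. None is interior, since it would then be a vacuum with $|{\rm Re}\sqrt z|<q_0$. They form a convex subset of the boundary, so there is exactly one, which we write as $(q+i\bar p(q))^2$. Uniqueness makes $\bar p$ continuous on $[0,q_0]$, with $\bar p(0)=0$. A boundary point that is not a vacuum minimizes a convex function exactly when the gradient there is a negative multiple of the outward normal. Thus, for $q>0$,
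\begin{equation}
V_p=0\ \mbox{ and }\ V_x<0
\quad\Longleftrightarrow\quad
q<q_0\ \mbox{ and }\ p=\bar p(q).
\label{branch}
\end{equation}
On this branch, origin included,
\begin{equation}
V_{pp}=-2V_x+4\left(p^2V_{xx}-2pqV_{xy}+q^2V_{yy}\right)\ge-2V_x>0 .
\label{Vpp}
\end{equation}
By the implicit function theorem, $\bar p$ extends to a smooth odd function on $(-q_0,q_0)$. Moreover, any solution leaving the center obeys $p=\bar p(q)$ for as long as $|q|<q_0$.

Let $W(q)$ be the value of $V$ on the branch, and let $h=W_q=V_q$. Then $h<0$ on $(0,q_0)$, $h_q(0)<0$, and $W(q_0)=h(q_0)=0$. A convex combination of $K_c$ and $K_{c'}$ lies in the set $K$ labelled by the same combination of $c$ and $c'$. Hence $W=\min_{K_{q^2}}V$ is a convex function of $q^2$. It follows that, on $(0,q_0)$,
\begin{equation}
h/q\ \mbox{ is nondecreasing},\qquad W\le|h|\,(q_0^2-q^2)/(2q).
\label{convex}
\end{equation}
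Also $h_q(0)\le h/q\le h_q=V_{qq}-V_{qp}^2/V_{pp}\le V_{qq}$, so $h$ is Lipschitz.

We construct the monopole for $\varepsilon<1$ by shooting, as is usual for gravitating solitons.\cite{BFM} Replace $V$ by $W$, extended by zero for $|q|>q_0$. Since $D(0)=3a$, we have $\Pi(0)>0$ whenever $a>a_0\equiv\frac13\sqrt{2W(0)}$. For such $a$, let $[0,r_*)$ be the maximal interval on which the solution exists with $\Pi>0$ and $q<q_0$. On this interval $D>0$, $q\ge0$, $A\le1$ and $M'\ge0$. By \refeq{matter}, $D$ is nonincreasing, so integrating $(r^2q)'=r^2D/\sqrt A$ gives
\begin{equation}
rD\le3q .
\label{Dbound}
\end{equation}
The first inequality in \refeq{virial} now gives $1-A\le6\kappa q^2\sqrt A\le3\sqrt A$, and hence $A\ge1/16$. Thus no horizon forms, and the solution extends to $r_*$ if $r_*$ is finite.

There are two ways for $r_*$ to be finite. The solution \emph{undershoots} if $\Pi(r_*)=0$ with $q<q_0$, in which case $\Pi'(r_*)<0$ by \refeq{pressure}. It \emph{overshoots} if $q(r_*)=q_0$. In that case $q'(r_*)>0$ by (a), and so $\Pi(r_*)>0$. Both exits are transversal, so the corresponding sets of $a$ are open and disjoint.

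Neither set is empty. For $a=a_0$ we have $\Pi(0)=0$, and for small $r>0$ we have $M'\ge0$ and $qh<0$. By \refeq{pressure}, $\Pi$ becomes negative at once, so values just above $a_0$ undershoot. For large $a$, the function $q(r/a)$ has unit initial slope and solves the equations with potential $W/a^2$. As $a\to\infty$ it converges on compact intervals to the solution with zero potential. That solution has constant $MD$, hence $\Pi>0$, and it obeys the bounds above while $q<q_0$. By (b) it reaches $q_0$, and by (a) it does so transversally. Large values of $a$ therefore overshoot.

Since $(a_0,\infty)$ is connected, some $a$ has $r_*=\infty$. For this solution $W<\frac12D^2\le9q_0^2/(2r^2)$, so $q\to q_0$. Together with $p=\bar p(q)$, it is the required monopole.

To find its asymptotic metric, note that $\eta$ and $\Theta$ are bounded. By \refeq{eta}, the second derivative of $q$ with respect to $\ln r$ is bounded above. A convergent function with this property has a first derivative tending to zero, so $\eta\to2q_0$. Integrating \refeq{eta} shows that $\int_L^{2L}r|h|\,dr$ is bounded in $L$, and \refeq{convex} then gives $\int_L^{2L}rW\,dr\to0$. The first Einstein equation reads
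\[
rA'=1-\left(1+\tfrac12\kappa\eta^2\right)A-\kappa r^2W,
\]
so $A\to1/(1+\varepsilon)$.

For the last claim in (ii), let $\varepsilon>1$ and suppose that a monopole has $|q|<q_0$. We may assume $q\to q_0$. The average of $\eta$ with respect to $\ln r$ then tends to $2q_0$. By \refeq{eta}, the function $\zeta=A\eta$ obeys
\[
r\zeta'=\left(1-\tfrac12\kappa\eta^2\right)\zeta+r^2h,
\]
with $h<0$ for large $r$. If $\zeta$ became non-positive there, it would remain so, which is incompatible with the average of $\eta$. Hence $\zeta>0$, and the Cauchy--Schwarz inequality gives $\ln\zeta\le[1-\varepsilon+o(1)]\ln r$. If $g_{rr}=1/A$ were bounded, this would force $\eta\to0$, a contradiction. This proves (ii). The threshold agrees with the far-field series of Ref.~\refcite{LXZ}, in which the leading term of $q_0-q$ is proportional to $1-\varepsilon$.

We turn to (iii), and set $A=M=1$ from here on. Suppose that a monopole reaches $q=q_0$ from below. For $q\ge q_0$, Eqs.~\refeq{branch} and \refeq{constraint} give $V_q\ge0$. By (a), $q'$ is positive at the crossing and never vanishes afterwards. By (b), $q$ is unbounded, which is impossible. The same applies at $-q_0$. Every monopole therefore has $|q|<q_0$, $p=\bar p(q)$ and $|q|\to q_0$. Now $\Pi'=2qh/r$ is non-positive, and is negative for large $r$, while $\Pi\to0$ along a sequence on which $q'\to0$. So $\Pi>0$ everywhere, $D$ never vanishes, and $a>0$ implies $0<q<q_0$ for $r>0$.

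The rest of (iii) uses standard comparison arguments for Ginzburg--Landau profiles (see Ref.~\refcite{INSZ} and its references), which apply because of \refeq{convex}. The profile obeys $(r^2q')'=r^2qU$ with $U=h/q+2/r^2$. For two profiles with slopes $a_1>a_2>0$,
\[
\left[r^2q_2^2\,(q_1/q_2)'\right]'=r^2q_1q_2\left[\frac{h(q_1)}{q_1}-\frac{h(q_2)}{q_2}\right].
\]
The right side is non-negative while $q_1\ge q_2$. The ratio $q_1/q_2$ therefore never falls below $a_1/a_2$, and cannot tend to one. This proves uniqueness. If $q'$ had a first zero, then $U\le0$ there. Since $U'<0$ wherever $q'\le0$, both $U$ and $q'$ would be negative from then on, and $q$ could not approach $q_0$. This proves (iii).

Under the hypotheses of (iv), $\bar p$ is smooth up to $q_0$, and
\begin{equation}
\mu^2\equiv\lim_{q\uparrow q_0}h_q>0 .
\end{equation}
If the Hessian of $V$ is positive definite, this holds because $w\mapsto w^2$ is a local diffeomorphism at the vacuum, so that $V_{pp}$ and $V_{qq}-V_{qp}^2/V_{pp}$ are positive there. The only other quartic case is $V=\alpha[X+(\beta Y+\delta)/(2\alpha)]^2$ with $\alpha>0$. For this potential, $\bar p=\xi_0q$ with $\xi_0=\beta/\alpha$. Also $W=4\alpha(1+\xi_0^2)^2(q^2-q_0^2)^2$ and $\mu^2=8|\delta|(1+\xi_0^2)$.

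The instability is governed by the tail of the monopole, which we determine first. We have $D'=h$ and $D>0$. Also $q$ increases with $r$, while $|h|/q$ does not. Together with \refeq{Dbound}, these facts give
\[
\frac{6q(r/2)}{r}\ge D(r/2)\ge\frac r2\,q(r/2)\,\frac{|h(q(r))|}{q(r)} .
\]
So $r^2|h|\le12q_0$, and $Z=r^2(q_0-q)$ is bounded. It obeys
\[
Z''-\frac2rZ'+\frac2{r^2}Z=\frac{|h|}{q_0-q}\,Z-2q ,
\]
so $Z'$ and $Z''$ are bounded for large $r$ as well. Every limit of translates of $Z$ is a bounded solution of $Z''=\mu^2Z-2q_0$ on the whole line, and is therefore constant. Hence $Z\to2q_0/\mu^2$ and $Z'\to0$. Define $\xi=p/q$ and $\tau=2V_x=h/[q(1+\xi^2)]$. We conclude that
\begin{equation}
r^2\tau\to-\frac{2}{1+\xi_0^2},\qquad \frac{\tau'}{\tau}\to0,\qquad \xi'\to0 .
\label{tail}
\end{equation}

The flat-space Lagrangian is\cite{S19}
\[
\tfrac12(\dot{\vv Q}-\nabla\times\vv P)^2-\tfrac12(\nabla\cdot\vv Q)^2-V .
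\]
Let $\vv u$, $\vv v$, $\vv m$, $\vv E$ and $\vv H$ be the perturbations of $\vv Q$, $\vv P$, $\dot{\vv Q}-\nabla\times\vv P$, $\partial V/\partial\vv Q$ and $\partial V/\partial\vv P$, respectively. The linearized equations are
\begin{equation}
\dot{\vv u}=\vv m+\nabla\times\vv v,\qquad
\dot{\vv m}=\nabla(\nabla\cdot\vv u)-\vv E,\qquad
\nabla\times\vv m=-\vv H .
\label{linear}
\end{equation}
The precise form of (iv) is the following. Fix $T>0$, a real spherical harmonic $\mathcal Y$ of degree $\ell\ge1$, and a smooth compactly supported function $\chi$ equal to one on a neighborhood of $[-T,T]$. For large $L$, take the initial data
\begin{equation}
\vv u=\chi(r-L)\,\mathcal Y\,\hat{\vv r},\qquad \vv v=\bar p_q\vv u,\qquad \vv m=0 .
\label{data}
\end{equation}
Then \refeq{linear} has a smooth, spatially compactly supported solution for $0\le t\le T$, and
\begin{equation}
\lim_{L\to\infty}\ \hat{\vv r}\cdot\vv u\big|_{r=L}=\cosh(\sigma_\ell t)\,\mathcal Y .
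\label{growth}
\end{equation}

To prove this, put $\Lambda=\ell(\ell+1)$ and expand each vector as
\[
\vv u=u_1\mathcal Y\hat{\vv r}+u_2\nabla\mathcal Y+u_3\,\hat{\vv r}\times\nabla\mathcal Y .
\]
The curl has components $(-\Lambda u_3/r^2,\,-u_3',\,u_2'-u_1)$. The divergence is $\phi\mathcal Y$, with $\phi=[(r^2u_1)'-\Lambda u_2]/r^2$. Tangential perturbations leave $x$ and $y$ unchanged at first order, so for $j=2,3$,
\[
E_j=\tau(u_j+\xi v_j),\qquad H_j=\tau(\xi u_j-v_j).
\]
The radial components are related by the Hessian of $V$ in $(q,p)$. The last equation in \refeq{linear} gives $H_1=\Lambda m_3/r^2$, so these relations become
\[
v_1=\bar p_qu_1+\frac{\Lambda m_3}{r^2V_{pp}},\qquad
E_1=h_qu_1-\frac{\Lambda\bar p_qm_3}{r^2}.
\]
The same equation gives $H_2=m_3'$ and $H_3=m_1-m_2'$. Differentiating these two relations and the definition of $\phi$ in time, we obtain a closed system for nine functions:
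\begin{align*}
\dot u_1&=m_1-\Lambda v_3/r^2, & \dot m_1&=\phi'-E_1,\\
\dot u_2&=m_2-v_3', & \dot m_2&=\phi-E_2,\\
\dot u_3&=m_3+v_2'-v_1, & \dot m_3&=-E_3,
\end{align*}
\begin{align*}
\dot\phi&=m_1'+2m_1/r-\Lambda m_2/r^2,\\
\dot v_2&=u_3'+\xi m_2+\left[\tau'u_3+(\tau\xi)'v_3\right]/\tau,\\
\dot v_3&=-u_2'+\xi(m_3-v_1)+\left[E_1-\tau'u_2-(\tau\xi)'v_2\right]/\tau .
\end{align*}
By construction, this system preserves the three relations that we differentiated. The data \refeq{data}, with $\phi=\chi'+2\chi/r$, satisfy them. The system is symmetric hyperbolic, with constant principal part and characteristic speeds $0$ and $\pm1$. For large $L$ it therefore has a smooth solution supported away from the center up to time $T$, and this solution satisfies \refeq{linear}.

Now rescale the tangential fields by $\tilde u_j=u_j/r^2$ and $\tilde v_j=v_j/r^2$ for $j=2,3$. The factor $1/(r^2V_{pp})$ in $v_1$ is bounded by \refeq{Vpp} and \refeq{tail}, and $v_1$ enters the rescaled system only as $v_1/r^2$. By \refeq{tail}, all coefficients of the rescaled system converge as $r\to\infty$. In the limit, five equations close among themselves:
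\begin{gather*}
\dot u_1=m_1-\Lambda\tilde v_3,\qquad \dot m_1=\phi'-\mu^2u_1,\qquad \dot\phi=m_1',\\
\dot{\tilde u}_2=-\tilde v_3',\qquad
\dot{\tilde v}_3=-\tilde u_2'-\tfrac12(1+\xi_0^2)\mu^2u_1 .
\end{gather*}
Integrate along the characteristics and apply Gronwall's inequality. This shows that, as $L\to\infty$, the solution translated by $L$ converges uniformly on $0\le t\le T$ to the solution of the limiting system. On the domain of dependence of the interval where $\chi=1$, the limiting solution is independent of $r$. There it obeys
\[
\ddot u_1=-\mu^2u_1+\tfrac12\Lambda(1+\xi_0^2)\mu^2u_1=\sigma_\ell^2u_1,
\]
with $u_1=1$ and $\dot u_1=0$ initially. This proves \refeq{growth}, and with it (iv).

For the original potential $\alpha(X-b^2)^2$, Eq.~\refeq{rate} gives $\sigma_\ell^2=8\alpha b^2(\ell-1)(\ell+2)$. The growth time is thus set by the microscopic scale of the core, even though the perturbation lies far outside it. Moreover, $\sigma_\ell$ is unbounded in $\ell$. If we take $\mathcal Y=P_\ell(\cos\theta)$ and $L\ge\ell$, the data \refeq{data} are bounded in each $C^k$ norm, uniformly in $\ell$. Hence no $C^k$ norm of the initial data controls the supremum of the perturbation at any time $T>0$. Topological charge does not make these monopoles linearly stable, and proposals to observe them as long-lived relics must account for this.

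We have not addressed static solutions without spherical symmetry. We have also left open the borderline case $\varepsilon=1$, other trans-Planckian solutions, and uniqueness and stability for $G>0$.

\end{document}
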